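\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\uC{\underline{\mathbb C}}

\begin{document}
\title[Rigidity of Hirzebruch surface bundles]{A short proof of the strong cohomological rigidity of Hirzebruch surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ishida's theorem that Hirzebruch surface bundles in Bott towers are strongly cohomologically rigid. The proof needs no list of cohomology automorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $B_0$ be a point and, for $j\geq 1$, let $B_j$ be the projectivization of a sum of two complex line bundles over $B_{j-1}$. The sequence
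\[
B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0
\]
is a \emph{Bott tower} of height $n$, and its members are \emph{Bott manifolds} \cite{GK}. Two consecutive steps form a fiber bundle $B_{n+2}\to B_n$ whose fiber is a \emph{Hirzebruch surface} $\Sigma_a=P(\uC\oplus\mathcal O(-a))$, $a\in\Z$. The projection makes $H^*(B_{n+2})$ a graded $H^*(B_n)$-algebra. Our purpose is to give a simpler proof of the following theorem of Ishida.

\begin{theo}[{\cite[Theorem 1.1]{Is24}}]\label{theo:main}
Consider two Bott towers
\[
B_{n+2}\to B_{n+1}\to B_n\to\cdots\to B_0,\qquad
B'_{n+2}\to B'_{n+1}\to B_n\to\cdots\to B_0
\]
that agree up to $B_n$. For every isomorphism $\varphi\colon H^*(B_{n+2})\to H^*(B'_{n+2})$ of graded $H^*(B_n)$-algebras, there is a bundle isomorphism $f\colon B'_{n+2}\to B_{n+2}$ over $B_n$ with $f^*=\varphi$.
\end{theo}

The theorem comes from the strong cohomological rigidity conjecture, according to which every graded ring isomorphism between the cohomology rings of Bott manifolds is induced by a diffeomorphism. Choi \cite{Ch} proved the conjecture in dimension $6$ and reduced dimension $8$ to a special case of Theorem \ref{theo:main}. Choi, Hwang and Jang \cite{CHJ} later proved it in all dimensions, with Theorem \ref{theo:main} as one of their inputs.

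The only earlier proof of Theorem \ref{theo:main} that we know is the one in \cite{Is24}. It lists the eight automorphisms of $H^*(\Sigma_a)$ and determines when each extends to the total space, separately for $a$ zero, nonzero even, and odd. It then realizes the extensions, using explicit $S^1$-equivariant diffeomorphisms when $a=\pm1$. Finally it classifies the bundles by a second case analysis.

We argue as follows. Call $\varphi$ \emph{filtered} if it maps $H^*(B_{n+1})$ onto $H^*(B'_{n+1})$. A filtered isomorphism can be realized one step at a time. Any two non-filtered isomorphisms defined on $H^*(B_{n+2})$ differ by a filtered one (Lemma \ref{lemm:two}). So it is enough to find \emph{one} bundle isomorphism that is not filtered in cohomology, and we never have to compute its matrix. For $a$ even, we exchange the factors of a fiber product. For $a$ odd, we rotate by a quaternionic structure (Proposition \ref{prop:rotation}).

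This reduction and this rotation are what the present paper contributes. The other ingredients are known, and we include their proofs so that no part of the work is hidden in a citation. Lemmas \ref{lemm:split}, \ref{lemm:onestep} and \ref{lemm:filtered} and their proofs are essentially those of \cite{Is12}, which uses the description of vanishing pairs in \cite{CM}. The use of the classes $2x-u$ follows \cite[Proposition 4.1]{CMM}. The two normal forms of Lemma \ref{lemm:normal}, the comparison of squares that gives the second, and the exchange of factors appear for towers of height $4$ in the proof of \cite[Theorem B]{Ch}; see also \cite{Is24, CHJ}. The rotation is a fiberwise analogue of a map in \cite[proof of Lemma 5.4]{CM}, which conjugates one summand of $\C P^2\#\overline{\C P^2}$.

Section \ref{sec:prelim} treats a single step of a tower, and Section \ref{sec:rotation} constructs the rotation. Section \ref{sec:algebra} describes the non-filtered isomorphisms. Theorem \ref{theo:main} is proved in Section \ref{sec:realizing}.

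Cohomology always has integer coefficients, and algebra isomorphisms preserve degrees. A bundle isomorphism is a diffeomorphism that commutes with the projections. We denote a class or a vector bundle and its pull-backs up a tower by the same symbol.

\section{Preliminaries}\label{sec:prelim}
This section deals with one $\C P^1$-bundle over a Bott manifold $M$. Complex line bundles are classified by $c_1$, and we write $\gamma^u$ for the Hermitian line bundle with first Chern class $u\in H^2(M)$. Tensoring a vector bundle with a line bundle $L$ does not change its projectivization, and it tensors the tautological bundle with $L$. Hence every step of a Bott tower has the form
\[
P_M(u):=P(\uC\oplus\gamma^u)\longrightarrow M .
\]
Let $x\in H^2(P_M(u))$ be the first Chern class of the tautological bundle. Adding the orthogonal complement of this bundle gives
\begin{equation}\label{eq:taut}
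\gamma^x\oplus\gamma^{u-x}\cong\uC\oplus\gamma^u .
\end{equation}
By the Leray--Hirsch theorem and a comparison of $c_2$ in \eqref{eq:taut},
\[
H^*(P_M(u))=H^*(M)\oplus H^*(M)\,x,\qquad x^2=ux .
\]
In particular, the cohomology of a Bott manifold is a free abelian group, generated as a ring in degree $2$. We put
\[
X:=2x-u,\qquad\text{so that}\qquad X^2=u^2 .
\]

\begin{lemm}\label{lemm:square}
Let $z=kx+w$, where $k$ is a nonzero integer and $w\in H^2(M)$. If $z^2\in H^*(M)$, then $2z=kX$.
\end{lemm}
\begin{proof}
The coefficient of $x$ in $z^2$ is $k(ku+2w)$, so $2w=-ku$.
\end{proof}

\begin{lemm}[{\cite[Proposition 3.4]{Is12}}]\label{lemm:split}
If $u,v\in H^2(M)$ and $uv=0$, then $\gamma^u\oplus\gamma^v\cong\uC\oplus\gamma^{u+v}$.
\end{lemm}
\begin{proof}
Call $(u,v)$ \emph{split} if the conclusion holds. Equivalently, $\gamma^u$ and $\gamma^v$ have sections with no common zero. Taking tensor powers and conjugates of the sections shows that if $(u,v)$ is split, then so is $(ku,mv)$ for all $k,m\in\Z$.

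We use induction on the height of $M$, the case of a point being trivial. Let $M=P_N(\alpha)$. A pair with a zero entry is split, so by the first paragraph we may assume that $u$ and $v$ are primitive. Write $u=px+u_0$ and $v=qx+v_0$ with $u_0,v_0\in H^2(N)$. Then $uv=0$ means
\[
u_0v_0=0,\qquad pq\alpha+pv_0+qu_0=0 .
\]
The second equation gives $qu=p(qx-q\alpha-v_0)$. Since $u$ is primitive, $q$ is a multiple of $p$. Likewise $p$ is a multiple of $q$. Replacing $v$ by $-v$ if necessary, we may assume $p=q$.

The pair $(u_0,v_0)$ is split by induction, which settles the case $p=0$. If $p\neq0$, then $u_0+v_0=-p\alpha$, and
\[
\gamma^u\oplus\gamma^v\cong\gamma^{px}\otimes(\uC\oplus\gamma^{-p\alpha})\cong\gamma^{px}\oplus\gamma^{-p(\alpha-x)} .
\]
The last bundle has a nowhere zero section, because $(x,\alpha-x)$ is split by \eqref{eq:taut}.
\end{proof}

\begin{lemm}[{cf.\ \cite[Section 4]{Is12}}]\label{lemm:onestep}
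Let $u,u'\in H^2(M)$, and let $x',X'$ be the classes of $P_M(u')$ corresponding to $x,X$.
\begin{enumerate}
\item If $u^2=u'^2$ and $u\equiv u'\pmod 2$, then there is a bundle isomorphism $f\colon P_M(u')\to P_M(u)$ over $M$ with $f^*X=X'$.
\item Every $H^*(M)$-algebra isomorphism $\varphi\colon H^*(P_M(u))\to H^*(P_M(u'))$ is induced by a bundle isomorphism over $M$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Write $u-u'=2w$. Then $4w(u-w)=u^2-u'^2=0$, so Lemma \ref{lemm:split} gives
\[
\uC\oplus\gamma^u\cong\gamma^w\oplus\gamma^{u-w}\cong\gamma^w\otimes(\uC\oplus\gamma^{u'}) .
\]
Projectivizing, we obtain $f$ with $f^*x=x'+w$, that is, $f^*X=X'$.

(2) We have $\varphi(x)\in\pm x'+H^2(M)$ and $\varphi(X)^2=u^2\in H^*(M)$. Lemma \ref{lemm:square} therefore gives $\varphi(X)=\pm X'$, and the sign determines $\varphi$. Squaring this equation gives $u^2=u'^2$, and reducing it modulo $2$ gives $u\equiv u'$. The plus sign is thus realized by (1). For the minus sign, compose with the automorphism $\ell\mapsto\ell^\perp$ of $P_M(u)$, which sends $x$ to $u-x$ and hence $X$ to $-X$.
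\end{proof}

\section{An automorphism of a Hirzebruch surface bundle}\label{sec:rotation}
We now construct the one map that is needed when $a$ is odd.

\begin{prop}\label{prop:rotation}
Let $B$ be a Bott manifold and $\eta\in H^2(B)$. Put
\[
F=P_B(2\eta),\qquad h=x-\eta\in H^2(F),\qquad E=P_F(h).
\]
Then $E$ has a bundle automorphism $s$ over $B$ such that $s^*h\notin H^2(F)$.
\end{prop}
\begin{proof}
Let $L=\gamma^\eta$ and $V=\overline L\oplus L$. Since $V\cong\overline L\otimes(\uC\oplus\gamma^{2\eta})$, we may identify $F$ with $P(V)$, and then $\gamma^h$ is the tautological bundle. Define
\[
J\colon V\to V,\qquad J(\bar p,q)=(-\bar q,p)\qquad(p,q\in L_b,\ b\in B).
\]
This is a conjugate-linear isometry with $J^2=-1$. Hence the maps $R_\theta=\cos\theta+(\sin\theta)J$ are real-linear isometries of $V$. Also, $J$ maps each complex line $\ell$ conjugate-linearly onto a complex line $J\ell$. It therefore induces a diffeomorphism $\iota$ of $F$ with $\iota^*h=-h$.

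Stereographic projection identifies $P(\C\oplus\ell)$ with the unit sphere of $\R\oplus\ell$, so
\[
E=\{(\ell,t,v)\mid \ell\in P(V),\ t\in[-1,1],\ v\in\ell,\ t^2+|v|^2=1\}.
\]
Where $|t|<1$, the vector $v$ is nonzero and $\ell=\C v$. This open part of $E$ is thus diffeomorphic to $\{(t,v)\in(-1,1)\times V\mid t^2+|v|^2=1\}$. Choose a smooth function $\theta(t)$ equal to $0$ for $t\leq-1/2$ and to $\pi/2$ for $t\geq1/2$, and set
\[
s(\ell,t,v)=
\begin{cases}
(\ell,\ t,\ v) & \text{if } t<-1/2,\\
(\C\cdot R_{\theta(t)}v,\ t,\ R_{\theta(t)}v) & \text{if } |t|<1,\\
(J\ell,\ t,\ Jv) & \text{if } t>1/2 .
\end{cases}
\]
Each formula is a diffeomorphism of its open domain, preserving $t$ and the projection to $B$. The formulas agree on the overlaps. Hence $s$ is a bundle automorphism over $B$.

The sections $\sigma_\pm(\ell)=(\ell,\pm1,0)$ of $E\to F$ satisfy $s\circ\sigma_-=\sigma_-$ and $s\circ\sigma_+=\sigma_+\circ\iota$. Therefore $\sigma_-^*(s^*h)=h$ and $\sigma_+^*(s^*h)=-h\neq h$. Since $\sigma_-^*$ and $\sigma_+^*$ agree on $H^2(F)$, the class $s^*h$ does not lie in $H^2(F)$.
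\end{proof}

\section{Hirzebruch surface bundles and algebra isomorphisms}\label{sec:algebra}
From now on we write
\[
B=B_n,\qquad F=B_{n+1}=P_B(\alpha),\qquad E=B_{n+2}=P_F(\beta).
\]
Let $x\in H^2(F)$ and $y\in H^2(E)$ be the first Chern classes of the tautological bundles, and let $a\in\Z$ be the coefficient of $x$ in $\beta$. Put
\[
X=2x-\alpha,\qquad Y=2y-\beta,\qquad\text{so that}\qquad X^2=\alpha^2,\qquad Y^2=\beta^2 .
\]
For other towers $E'\to F'\to B$ and $E''\to F''\to B$ we use the same letters with primes. Isomorphisms between their cohomology rings are understood to be $H^*(B)$-algebra isomorphisms.

Recall that $\varphi\colon H^*(E)\to H^*(E')$ is filtered if $\varphi(H^*(F))=H^*(F')$. Filtered isomorphisms are closed under composition and inversion. For $\varphi$ to be filtered it suffices that $\varphi(x)\in H^2(F')$. Indeed, $\varphi(H^2(F))\subset H^2(F')$ are then direct summands of $H^2(E')$ of the same rank, so they are equal.

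\begin{lemm}\label{lemm:nonfiltered}
Suppose that $\varphi\colon H^*(E)\to H^*(E')$ is not filtered. Then
\begin{enumerate}
\item $\varphi^{-1}(X')=kY$ for some nonzero integer $k$;
\item $a=0$ or $2\beta=aX$.
\end{enumerate}
\end{lemm}
\begin{proof}
Since $\varphi^{-1}$ is not filtered, the coefficient $k$ of $y$ in $\varphi^{-1}(x')$ is nonzero. The class $\varphi^{-1}(X')$ has $y$-coefficient $2k$, and its square is $\alpha'^2\in H^*(B)$. Lemma \ref{lemm:square}, applied to $E\to F$, gives (1).

Squaring (1) gives $k^2\beta^2=\alpha'^2$. As $H^*(F)/H^*(B)$ is torsion free, $\beta^2\in H^*(B)$. Lemma \ref{lemm:square}, applied to $F\to B$, gives (2).
\end{proof}

\begin{lemm}\label{lemm:two}
If neither $\varphi\colon H^*(E)\to H^*(E')$ nor $\psi\colon H^*(E)\to H^*(E'')$ is filtered, then $\varphi\circ\psi^{-1}$ is filtered.
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:nonfiltered}, $\varphi^{-1}(X')=kY$ and $\psi^{-1}(X'')=mY$ with $k,m\neq0$. Hence $k\,\varphi\psi^{-1}(X'')=mX'\in H^2(F')$. As $H^2(E')/H^2(F')$ is torsion free, $\varphi\psi^{-1}(x'')\in H^2(F')$.
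\end{proof}

\begin{lemm}\label{lemm:normal}
Suppose that $\varphi\colon H^*(E)\to H^*(E')$ is not filtered. After exchanging the two towers if necessary, $E$ is isomorphic over $F$ to $P_F(\delta)$, where either
\begin{enumerate}
\item[(i)] $\delta\in H^2(B)$, or
\item[(ii)] $\alpha=2\eta$ and $\delta=x-\eta$ for some $\eta\in H^2(B)$.
\end{enumerate}
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:onestep}(1), it suffices to find such a $\delta$ with $\delta^2=\beta^2$ and $\delta\equiv\beta\pmod2$. Note that Lemma \ref{lemm:nonfiltered} applies to both $\varphi$ and $\varphi^{-1}$.

Suppose that one of $a,a'$ is even. By symmetry we may assume $a=2m$. If $m=0$, take $\delta=\beta$. Otherwise $\beta=mX$, and we take $\delta=m\alpha$.

Suppose that $a$ and $a'$ are both odd. Then $2\beta=aX$ forces $\alpha=2\eta$ for some $\eta\in H^2(B)$. With $h=x-\eta$ we have
\[
X=2h,\qquad \beta=ah,\qquad h^2=\eta^2,
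\]
and similarly with primes. The classes $h'$ and $Y=2y-ah$ are primitive, and $2\varphi^{-1}(h')=kY$. Hence $\varphi^{-1}(h')=\pm Y$. Squaring gives $\eta'^2=a^2\eta^2$, and by symmetry $\eta^2=a'^2\eta'^2$. Thus $(a^2a'^2-1)\eta^2=0$, so $a^2=1$ or $\eta^2=0$. In either case $\beta^2=a^2\eta^2=h^2$. Since also $\beta\equiv h\pmod 2$, we can take $\delta=h$.
\end{proof}

\section{Realizing bundle isomorphisms}\label{sec:realizing}
We keep the notation of Section \ref{sec:algebra}, and begin with the filtered case.

\begin{lemm}[{cf.\ \cite[Theorem 1.1]{Is12}}]\label{lemm:filtered}
Every filtered isomorphism $\varphi\colon H^*(E)\to H^*(E')$ is induced by a bundle isomorphism over $B$.
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:onestep}(2), the restriction of $\varphi$ to $H^*(F)$ is induced by a bundle isomorphism $g\colon F'\to F$ over $B$. Let $\widetilde g\colon P_{F'}(g^*\beta)\to E$ be the pull-back map, a diffeomorphism covering $g$. Then $\varphi\circ(\widetilde g^{\,*})^{-1}$ is an isomorphism of $H^*(F')$-algebras. By Lemma \ref{lemm:onestep}(2) again, it is induced by a bundle isomorphism $g_1\colon E'\to P_{F'}(g^*\beta)$ over $F'$. Hence $\varphi=(\widetilde g\circ g_1)^*$.
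\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma \ref{lemm:filtered}, we may assume that $\varphi$ is not filtered. We are free to replace $\varphi$ by $\varphi^{-1}$. We may also replace $E$ by a bundle isomorphic to it over $F$, since this changes $\varphi$ by a filtered isomorphism induced by a bundle isomorphism. So we may assume that $\beta=\delta$ is as in (i) or (ii) of Lemma \ref{lemm:normal}.

In each case there is a bundle isomorphism $s\colon E''\to E$ over $B$ such that $s^*$ is not filtered.
\begin{enumerate}
\item[(i)] Here $E$ is the fiber product $P_B(\alpha)\times_BP_B(\beta)$. Put $F''=P_B(\beta)$ and $E''=P_{F''}(\alpha)=P_B(\beta)\times_BP_B(\alpha)$, and let $s$ exchange the factors. Then $s^*x=y''\notin H^2(F'')$.
\item[(ii)] Put $F''=F$ and $E''=E$, and take $s$ from Proposition \ref{prop:rotation}.
\end{enumerate}
By Lemma \ref{lemm:two}, $\varphi\circ(s^*)^{-1}$ is filtered. By Lemma \ref{lemm:filtered}, it is induced by a bundle isomorphism $g\colon E'\to E''$ over $B$. Then $f=s\circ g$ is a bundle isomorphism over $B$ with $f^*=\varphi$.
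\end{proof}

\end{document}
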